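\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\pp{\mathbb P}
\def\ee{\mathbb E}
\def\hau{\mathcal H}
\def\Ga{\Gamma}
\def\te{\theta}
\def\om{\omega}
\def\de{\delta}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\yt{y^{\rm top}}
\def\xt{x^{\rm top}}
\def\yl{y^{\rm low}}

\begin{document}

\title[Besicovitch sets of Cantor graphs]{Besicovitch sets of self-affine Cantor graphs have dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff dimension, Besicovitch set, Cantor staircase, self-affine set}
\subjclass[2020]{28A78, 28A80}

\begin{abstract}
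We prove that a planar set containing a rotated copy of a self-affine Cantor graph in every direction has Hausdorff dimension $2$. The same holds for every Cantor graph of subexponential complexity. Altaf, Cs\"ornyei and H\'era gave the lower bound $\min(2-s^2,1/s)$, where $s$ is the dimension of the underlying Cantor set. We show that the complexity assumption cannot be dropped. Without it even their bound can fail, and for $s\le 1/2$ the optimal bound in terms of $s$ is $2-s$.
\end{abstract}

\maketitle

\section{Introduction}

A planar set containing a unit segment in each direction may be Lebesgue null, but by a theorem of Davies \cite{D} its Hausdorff dimension is $2$. Replacing the segment by another set $\Ga$ leads to the notion of a $\Ga$-Besicovitch set. For a circular arc such a set can be one-dimensional. For other sufficiently smooth curves it has dimension $2$, by work of Zahl and of Pramanik, Yang and Zahl; see the introduction of \cite{ACH}. For every rectifiable $\Ga$, Chang and Cs\"ornyei \cite{CC} constructed a null set containing almost all of a copy of $\Ga$ in each direction.

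Altaf, Cs\"ornyei and H\'era \cite{ACH} began the study of Cantor graphs, of which the devil's staircase without its horizontal segments is the basic example. These sets are rectifiable, and almost all of their tangents are vertical. The main theorem of \cite{ACH} states that their Besicovitch sets have dimension at least $\min(2-s^2,1/s)$, where $s$ is the dimension of the underlying Cantor set. For the devil's staircase this is about $1.585$. Later Altaf \cite{A} found a monotone graph over a much less regular Cantor set which has a one-dimensional Besicovitch set. We know of no improvement of the bound in \cite{ACH}. The general estimates of Cheong, Pham and Shen \cite{CPS} for unions of rigid copies give only the trivial bound $1$ for a one-dimensional family of copies of $\Ga$.

We prove that the dimension is $2$ for all self-affine Cantor graphs, including the devil's staircase. It is enough that the number of different patterns occurring in the graph grows subexponentially. It is also enough that the set contains a subset of positive length of each copy, so the result applies to the sets of \cite{CC}.

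One would like the same conclusion for all the graphs considered in \cite{ACH}. We show that this is false for every choice of the parameters, and that no exponential bound on the number of patterns suffices. Our examples also contradict the theorem of \cite{ACH} in its stated generality; see Remark \ref{gap}. For $s\le1/2$ they identify the optimal bound for arbitrary Cantor graphs in terms of $s$. For arbitrary Cantor graphs with $s>1/2$ we do not determine it.

In \cite{ACH} the overlap of two copies of $\Ga$ is estimated. We consider instead the information contained in a random point of a random copy together with the angle of that copy, as a function of two scales. The use of pointwise information is modelled on the proof of Davies' theorem by Lutz and Lutz \cite{LL}. Submodular Lipschitz functions of several scales were used for incidence problems by Cohen, Pohoata and Zakharov \cite{CPZ}. We apply Kaufman's proof \cite{Ka} of Marstrand's theorem on short ranges of scales, in the spirit of Hochman and Shmerkin \cite{HS}. The telescoping in Lemma \ref{telescope} is similar to Tao's entropy decrement argument \cite{T}. Our examples share with \cite{A} the idea of building approximate symmetries into $\Ga$ along a sparse sequence of scales.

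Section \ref{setup} contains the definitions and the statements. In Section \ref{main} we prove the main estimate, Proposition \ref{local}, and in Section \ref{deduce} we derive the dimension bound from it. The examples are constructed in Section \ref{examples}.

\subsection{Notation}
We write $\dim$ for Hausdorff dimension and $\hau^1$ for length, and we identify $\rr^2$ with $\mathbb C$. Integers $2\le b<a$ are fixed, $s=\log_a b$, and $\log$ means $\log_b$. For $z\in\rr$ or $z\in\rr^2$, let $[z]_k$ be the half-open $b$-adic interval or square of side $b^{-k}$ containing $z$. We write $|\cdot|$ also for the cardinality of a set and the length of a word. Constants denoted by $C$ or implicit in $O(\cdot)$ and $\lesssim$ never depend on the scales.

\section{The setup and our main results}\label{setup}

\subsection{Cantor graphs}
A \emph{rule} assigns to each finite word $w$ over $\{0,\dots,b-1\}$ an injection $\varphi_w:\{0,\dots,b-1\}\to\{0,\dots,a-1\}$. For an infinite word $y_1y_2\dots$ put
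$$x_j=\varphi_{y_1\dots y_{j-1}}(y_j),\qquad \gamma(y_1y_2\dots)=\sum_{j=1}^\infty\left(\frac{x_j}{a^j},\frac{y_j}{b^j}\right).$$
The range $\Ga$ of $\gamma$ is a \emph{Cantor graph}. These are exactly the sets of \cite{ACH}, whose bijections $\sigma$ are the inverses of our maps $\varphi_w$. The projection of $\Ga$ to the first axis is a Cantor set of dimension $s$. We call $\Ga$ \emph{monotone} if each $\varphi_w$ is increasing, and \emph{self-affine} if $\varphi_w$ does not depend on $w$. The devil's staircase is given by $a=3$, $b=2$, $\varphi_w(y)=2y$.

Let $Y=Y_1Y_2\dots$ have independent uniformly distributed letters, and let $\mu$ be the law of $\gamma(Y)$. The projection of $\mu$ to the second axis is Lebesgue measure on $[0,1]$, and $\mu$ is the restriction of $\hau^1$ to $\Ga$.

\subsection{Complexity}
The \emph{$n$-type} of a word $w$ with $|w|\le n$ is the family $(\varphi_{wv})$, indexed by the words $v$ with $|wv|<n$. It describes the piece of $\Ga$ belonging to $w$, down to level $n$. Let $p(n)$ be the maximum, over $k\le n$, of the number of $n$-types of words of length $k$. Always $p(n)\le b^n$. We say that $\Ga$ has \emph{subexponential complexity} if $\log p(n)=o(n)$.

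If $\varphi_w$ depends only on $|w|$, and in particular if $\Ga$ is self-affine, then $p(n)=1$. The complexity is also subexponential if $\varphi_w$ is computed from $w$ by a finite automaton, or depends only on the length and the digit sum of $w$.

\subsection{Besicovitch sets of Cantor graphs}
A set $E\subset\rr^2$ is a \emph{$\Ga$-Besicovitch set} if for every $\te\in[0,\pi]$ it contains a translate of $e^{i\te}\Ga$.

\begin{theorem}\label{full}
If $\Ga$ is a Cantor graph of subexponential complexity, then every $\Ga$-Besicovitch set has Hausdorff dimension $2$.

More generally, let $\emptyset\ne\Theta\subset[0,\pi]$ and $E\subset\rr^2$. Suppose that for every $\te\in\Theta$ some translate of $e^{i\te}\Ga$ meets $E$ in a set of positive $\hau^1$ measure. Then
$$\dim E\ge 1+\dim\Theta.$$
\end{theorem}

The last bound is attained for every $\Theta$. Indeed, $\bigcup_{\te\in\Theta}e^{i\te}\Ga$ is a Lipschitz image of $\Theta\times\Ga$, and $\Ga$ has box dimension $1$. The next theorem shows that the assumption on $\Ga$ is needed.

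\begin{theorem}\label{small}
\begin{enumerate}[(i)]
\item The number $\kappa=\log_a(a-b+1)-\log_b(2-1/b)$ is positive. For every $0<\rho\le\min(1,1/s-1)$ there are a monotone Cantor graph $\Ga$ with $p(n)\le b^{8\rho n}$ for all $n$, and a compact $\Ga$-Besicovitch set $E$, such that
$$\dim E\le 2-\kappa s\rho .$$
\item Let $s>1/2$, $a\ge 3b$ and $\kappa'=\log_a(a-3b+1)-\log_b4$. There are a monotone Cantor graph $\Ga$ and a compact $\Ga$-Besicovitch set $E$ such that
$$\dim E\le 2-\kappa'\,\frac{s(2-s)}{1+s}.$$
\end{enumerate}
\end{theorem}

For arbitrary Cantor graphs, the elementary estimate \cite[Remark 3.5]{ACH} gives $\dim E\ge 2-s$. Replacing $(a,b)$ by $(a^k,b^k)$ does not change $s$, while $\kappa,\kappa'\to1$ as $k\to\infty$. This gives the following.

\begin{cor}\label{opt}
Let $s$ be of the form $\log_ab$. Let $d(s)$ be the infimum of the dimensions of all Besicovitch sets of all Cantor graphs with this value of $s$. Then
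$$d(s)=2-s\quad\text{if } s\le\tfrac12,\qquad\quad 2-s\le d(s)\le\frac{2+s^2}{1+s}<\frac32\quad\text{if } s>\tfrac12.$$
\end{cor}

\begin{remark}\label{gap}
Take $a=8$, $b=2$ and $\rho=1$ in Theorem \ref{small}(i). Then $s=1/3$ and $\kappa=\log_8(56/27)>1/3$, so $\dim E<2-s^2=\min(2-s^2,1/s)$. Thus \cite[Theorem 2.1]{ACH} does not hold for all rules. By Corollary \ref{opt}, it fails for suitable $a,b$ at every admissible $s\le0.68$.

The proof of \cite[Lemma 3.6]{ACH} uses that the sum $\sum_{m<j\le n}(x_ja^{-j},y_jb^{-j})$ takes only $b^{n-m}$ values and is determined by its second coordinate. This is true when $\varphi_w$ depends only on $|w|$, a case covered by Theorem \ref{full}, but not in general. The bound $2-s$ does not rely on that lemma.
\end{remark}

\section{Main proof}\label{main}

For a discrete random variable $A$, let $I(A)$ be the random variable which equals $-\log\pp(A=\alpha)$ on the event $\{A=\alpha\}$. Write $I(A,B)$ for $I((A,B))$, and put $I(A\mid B)=I(A,B)-I(B)\ge0$.

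\begin{prop}\label{local}
Let $\Ga$ have subexponential complexity, and let $0\le t\le1$. Let $(\te,\om)$ be a bounded random element of $[0,\pi]\times\rr^2$, independent of $Y$, such that $\pp(\te\in J)\lesssim(\operatorname{diam}J)^t$ for all intervals $J$. Put $P=e^{i\te}\gamma(Y)+\om$. Then almost surely
$$\liminf_{n\to\infty}\frac{I([P]_n)}n\ge1+t.$$
\end{prop}

We will study the random function
$$F(j,m)=I([\te]_j,[P]_m).$$
The aim is to show that, at most pairs of scales $j<m$, either $F$ does not grow in $j$ or it grows at the maximal rate $2$ in $m$.

\subsection{Information inequalities}

\begin{lemma}\label{info}
Let $A,B,H$ be discrete random variables and $r>0$. Each of the following inequalities fails with probability at most $b^{-r}$.
\begin{enumerate}[(a)]
\item $I(A\mid B)\le\log M+r$, provided that $A$ takes at most $M$ values for each value of $B$.
\item $I(A\mid B,H)\le I(A\mid B)+r$.
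\end{enumerate}
\end{lemma}

\begin{proof}
Summing over the possible values gives $\ee\, b^{I(A\mid B)}\le M$ and $\ee\, b^{I(A\mid B,H)-I(A\mid B)}\le1$. Apply Markov's inequality.
\end{proof}

Let $e_n=\log n+\log p(n)=o(n)$. Our inequalities will involve $n$ and at most four further integer parameters in $[0,n]$. We write $U\preceq V$ if, almost surely, $U\le V+Ce_n$ for all large $n$ and all admissible values of the parameters simultaneously. By the Borel--Cantelli lemma, this holds if each individual inequality fails with probability $O(n^{-10})$. In particular we may take $r=10\log n$ in Lemma \ref{info}.

We say that $B$ \emph{almost determines} $A$ if $A$ takes $O(1)$ values for each value of $B$. In that case $I(A)\le I(A,B)\preceq I(B)$.

\begin{lemma}\label{basic}
We have $F(0,0)\preceq0$, and for $j\le j'\le n$ and $m\le m'\le n$,
\begin{gather}
0\le F(j',m')-F(j,m)\preceq (j'-j)+2(m'-m),\label{lip}\\
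F(j',m')-F(j,m')\preceq F(j',m)-F(j,m),\label{sub}\\
F(j,j)\ge(1+t)j-C.\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $F(0,0)$ and \eqref{lip} follow from Lemma \ref{info}(a). Inequality \eqref{sub} is Lemma \ref{info}(b) with $A=[\te]_{j'}$, $B=([\te]_j,[P]_m)$ and $H=[P]_{m'}$. Every disc of radius $r$ has $\mu$-measure at most $2r$. So, given $(\te,\om)$, the point $P$ lies in a prescribed square of side $b^{-j}$ with probability $O(b^{-j})$. This gives \eqref{diag}.
\end{proof}

\subsection{Varying one block of digits}
Let $j,u,l$ be positive integers, put $m=j+u$, and assume that
\begin{equation}\label{range}
l\le j,\qquad l\le(1/s-1)u,\qquad m+l\le n.
\end{equation}
Let $\Pi$ and $\Pi'$ be the $n$-types of $Y_1\dots Y_u$ and $Y_1\dots Y_{u+l}$. Put
$$V=Y_{u+1}\dots Y_{u+l},\qquad S=(\Pi,V),\qquad F_S(j',m')=I([\te]_{j'},[P]_{m'},S).$$
Note that $S$ determines $\Pi'$, and that $S$ does not depend on $j$.

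\begin{lemma}\label{block}
Under \eqref{range},
$$F_S(j,m+l)\succeq\min_{0\le k\le l}\big(F_S(j+k,m+k)+2(l-k)\big).$$
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Let $\te_0$ be the left endpoint of $[\te]_j$, and let $\tau=\te-\te_0\in[0,b^{-j})$. Write $\gamma_r$ for the $r$th term of the series defining $\gamma(Y)$, and set
$$(\xi,\eta)=\sum_{u<r\le u+l}\gamma_r,\qquad W=(W_1,W_2)=e^{-i\te_0}\om+e^{i\tau}\Big(\sum_{r\le u}\gamma_r+\sum_{u+l<r\le n}\gamma_r\Big).$$
The vector $(\xi,\eta)$ is a function of $S$. We have $0\le\xi<a^{-u}$, and $V\mapsto\eta$ is a bijection onto $b^{-u-l}\zz\cap[0,b^{-u})$. By \eqref{range}, each of $\tau\xi$, $\tau^2b^{-u}$ and $b^{-n}$ is at most $b^{-m-l}$. Hence
\begin{equation}\label{lin}
e^{-i\te_0}P=(W_1-\tau\eta+\xi,\ W_2+\eta)+O(b^{-m-l}).
\end{equation}
Put
$$X=[W_1-\tau\eta]_{m+l},\qquad Z=[W_2]_{m+l},$$
and for $0\le k\le l$ put
$$A_k=([\te]_{j+k},[W_1]_{m+k}),\qquad B_k=([\te]_{j+k},[P]_{m+k},S).$$
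By \eqref{lin}, the triple $([\te]_j,[P]_{m+l},S)$ almost determines $(X,Z)$. Since $[\te]_{j+k}$ and $S$ give $\tau\eta$ up to an error $b^{-m-k}$, the triple $(A_k,Z,S)$ almost determines $B_k$. Therefore
\begin{equation}\label{compare}
F_S(j,m+l)\succeq I(X,[\te]_j,Z,S),\qquad I(A_k,Z,S)\succeq I(B_k,Z).
\end{equation}

\emph{Step 2: the projection estimate.} Let $T=(\Pi,\Pi',[\te]_j,Z)$. We claim that
\begin{equation}\label{proj}
I(X\mid T,V)\succeq\min_{0\le k\le l}\big(I(A_k\mid T,V)+l-k\big).
\end{equation}
Fixing $(\Pi,\Pi')$ restricts $Y_1\dots Y_u$ to some set and, separately, restricts $V$ to some set $\mathcal V=\mathcal V(\Pi,\Pi')$. Once $\Pi'$ is fixed, $W$ is a function of $\te$, $\om$ and the letters of $Y$ outside the block $V$. Thus, conditionally on $T$, the word $V$ is uniformly distributed on $\mathcal V$ and independent of $(\te,W)$. In particular $I(A_k\mid T,V)=I(A_k\mid T)$. Also
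\begin{equation}\label{types}
\ee\big(b^l/|\mathcal V|\big)=\ee\, b^{I(\Pi'\mid\Pi)}\le p(n).
\end{equation}

Fix a value of $T$, and let $\nu$ be the conditional law of $z=(\tau,W_1)$. Let $R_k(z)$ be the $b$-adic rectangle of size $b^{-j-k}\times b^{-m-k}$ containing $z$, and let $R_k^*(z)$ be the concentric rectangle five times as large. Define
\begin{align*}
M(z)&=\max_{0\le k\le l}b^{k-l}\nu(R_k(z)),\\
f(z,\eta)&=\nu\{(\tau',w'):|w'-W_1-(\tau'-\tau)\eta|\le b^{-m-l}\}.
\end{align*}
Then $-\log M(z)$ is the right hand side of \eqref{proj}, and $I(X\mid T,V)\ge-\log f(z,\eta)$.

Given $(\tau',w')$ with $0\le\tau'<b^{-j}$, let $k\le l$ be the largest integer with $|\tau'-\tau|\le b^{-j-k}$. If the inequality defining $f$ holds for some $\eta$, then $|w'-W_1|\le2b^{-m-k}$, so $(\tau',w')\in R_k^*(z)$. Moreover, it holds for only $O(b^k)$ of the $b^l$ values of $\eta$. This is trivial if $k=l$, and if $k<l$ then $\eta$ is confined to an interval of length $2b^{k+1}b^{-u-l}$. Consequently
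$$\sum_\eta f(z,\eta)\lesssim\sum_{k=0}^l b^k\nu(R_k^*(z)),$$
and
$$\ee\Big(\frac{f}{M}\,\Big|\,T\Big)\lesssim\frac{b^l}{|\mathcal V|}\sum_{k=0}^l\int\frac{\nu(R^*_k(z))}{\nu(R_k(z))}\,d\nu(z)\le 25(l+1)\frac{b^l}{|\mathcal V|}.$$
By \eqref{types} we get $\ee(f/M)\lesssim np(n)$, and \eqref{proj} follows from Markov's inequality.

The variables $(T,V)$ and $([\te]_j,Z,S)$ determine each other. Adding $I(T,V)$ to both sides of \eqref{proj} and using \eqref{compare}, we obtain
\begin{equation}\label{half}
F_S(j,m+l)\succeq\min_{0\le k\le l}\big(I(B_k,Z)+l-k\big).
\end{equation}

\emph{Step 3: the tangential coordinate.} Since $I(B_k)=F_S(j+k,m+k)$, it remains to show that $I(Z\mid B_k)\succeq l-k$. Let
$$H=([\te]_n,[\om]_n,Y_1\dots Y_{m+k}),\qquad U=Y_{m+k+1}\dots Y_{m+l}.$$
Then $I(U\mid H)=l-k$. As $u+l\le m$, the variable $H$ almost determines $B_k$. Rotation by $\tau$ moves $\sum_{m+k<r\le n}\gamma_r$ by $O(b^{-j-m})=O(b^{-m-l})$, so
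$$W_2=(\text{a function of }H)+\sum_{m+k<r\le m+l}Y_rb^{-r}+O(b^{-m-l}).$$
Thus $(H,Z)$ almost determines $U$. By Lemma \ref{info}(b),
$$I(Z\mid B_k)\succeq I(Z,B_k,H)-I(B_k,H)\succeq I(U,H)-I(H)=l-k.$$
Together with \eqref{half}, this proves the lemma.
\end{proof}

Next we remove $S$. It carries about $l$ units of information, which is as much as the whole gain in Lemma \ref{block}. However, the same $S$ serves all pairs $(j,m)$ on the diagonal $m-j=u$, so it can matter at only a few of them. Put
$$\Delta_l(j,m)=\Big(\min_{0\le k\le l}\big(F(j+k,m+k)+2(l-k)\big)-F(j,m+l)\Big)_+ .$$

\begin{lemma}\label{telescope}
Almost surely, for all large $n$ and all $u,l\le n$ with $1\le l\le(1/s-1)u$,
$$\sum_{j=l}^{n-u-l}\Delta_l(j,j+u)\le l^2+O(ne_n).$$
\end{lemma}

\begin{proof}
Let $G(j,m)=F_S(j,m)-F(j,m)=I(S\mid[\te]_j,[P]_m)$ and $g_j=G(j,j+u)$. Since $S$ takes at most $p(n)b^l$ values, Lemma \ref{info}(a) gives $0\le g_j\preceq l$. By Lemma \ref{info}(b),
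$$G(j,j+u+l)\preceq g_j,\qquad g_{j+l}\preceq g_{j+k}\quad(0\le k\le l).$$
Substituting these into Lemma \ref{block} gives $\Delta_l(j,j+u)\preceq g_j-g_{j+l}$. The sum of these differences telescopes to a sum of at most $l$ terms $g_j$ minus nonnegative terms.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{local}]
Fix a sample point at which Lemmas \ref{basic} and \ref{telescope} hold. Since $[\te]_0$ takes at most four values, we may also assume that $F(0,n)\le I([P]_n)+O(e_n)$ for large $n$. Choose a sequence of integers $n$ along which $F(0,n)/n$ tends to its lower limit. By \eqref{lip} and the Arzel\`a--Ascoli argument, along a subsequence
$$\frac1nF(\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor)\longrightarrow\Phi(\alpha,\beta)$$
uniformly on $[0,1]^2$, where $\Phi$ is Lipschitz. We have to show that $\Phi(0,1)\ge1+t$.

Lemma \ref{basic} gives $\partial_1\Phi\ge0$ and $\partial_2\Phi\le2$ wherever these derivatives exist. It also gives $\Phi(\alpha,\alpha)\ge(1+t)\alpha$, and
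\begin{equation}\label{sublim}
\Phi(\alpha',\beta)-\Phi(\alpha,\beta)\ge\Phi(\alpha',1)-\Phi(\alpha,1)\qquad(\alpha\le\alpha').
\end{equation}
For real $h>0$ put
$$D_h(\alpha,\beta)=\Big(\min_{0\le k\le h}\big(\Phi(\alpha+k,\beta+k)+2(h-k)\big)-\Phi(\alpha,\beta+h)\Big)_+ .$$
Fix $v\in(0,1)$. Apply Lemma \ref{telescope} with $u=\lfloor vn\rfloor$ and $l=\lfloor hn\rfloor$, divide by $n^2$, and take the limit. For all small $h$ we get
$$\int_h^{1-v-h}D_h(\alpha,\alpha+v)\,d\alpha\le h^2 .$$
By Fatou's lemma, $\liminf_{h\to0}D_h(\alpha,\alpha+v)/h=0$ for almost every $\alpha\in(0,1-v)$. On the other hand, at a point where $\Phi$ is differentiable,
$$\lim_{h\to0}\frac{D_h}h=\big(\min(2,\partial_1\Phi+\partial_2\Phi)-\partial_2\Phi\big)_+=\min(2-\partial_2\Phi,\ \partial_1\Phi).$$
The theorems of Rademacher and Fubini now show that
\begin{equation}\label{dich}
\partial_1\Phi=0\quad\text{or}\quad\partial_2\Phi=2\qquad\text{at almost every point of }\{0<\alpha<\beta<1\}.
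\end{equation}

Let $\psi(\alpha)=\Phi(\alpha,1)$. For almost every $\alpha$, the derivative $\psi'(\alpha)$ exists and \eqref{dich} holds at $(\alpha,\beta)$ for almost every $\beta\in(\alpha,1)$. Suppose that $\psi'(\alpha)>0$ for such an $\alpha$. By \eqref{sublim}, $\partial_1\Phi(\alpha,\beta)>0$ whenever this derivative exists. Hence $\partial_2\Phi(\alpha,\beta)=2$ for almost every $\beta\in(\alpha,1)$, and
$$\psi(\alpha)=\Phi(\alpha,\alpha)+2(1-\alpha)\ge(1+t)\alpha+2(1-\alpha)\ge1+t.$$
So $\psi'=0$ almost everywhere on $\{\psi<1+t\}$. It follows that the Lipschitz function $\min(\psi,1+t)$ is constant. As $\psi(1)\ge1+t$, we conclude that $\Phi(0,1)=\psi(0)\ge1+t$.
\end{proof}

\section{Proof of Theorem \ref{full} from Proposition \ref{local}}\label{deduce}

Every set lies in a Borel set of the same dimension, so we may assume that $E$ is Borel. By Fubini's theorem, the set
$$\mathcal G=\big\{(\te,\om)\in[0,\pi]\times\rr^2:\ \mu\{z:e^{i\te}z+\om\in E\}>0\big\}$$
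is Borel. Its projection $\Theta'$ to the first coordinate is analytic and contains $\Theta$.

Let $0\le t<\dim\Theta$, or $t=0$ if $\dim\Theta=0$. Frostman's lemma for analytic sets \cite{BP} gives a probability measure $\nu$ on $\Theta'$ with $\nu(J)\lesssim(\operatorname{diam}J)^t$ for all intervals $J$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a $\nu$-measurable map $\te\mapsto\om_\te$ on $\Theta'$ with graph in $\mathcal G$. After restricting and normalizing $\nu$, we may assume that this map is bounded.

Apply Proposition \ref{local} with $\te$ distributed according to $\nu$ and $\om=\om_\te$. The law $\sigma$ of $P$ satisfies $\sigma(E)>0$. For each $\ep>0$ there are therefore $n_0$ and a subset of $E$ of positive $\sigma$-measure on which $\sigma([z]_n)\le b^{-(1+t-\ep)n}$ for all $n\ge n_0$. The mass distribution principle gives $\dim E\ge1+t-\ep$. Let $\ep\to0$ and $t\to\dim\Theta$. \qed

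\begin{remark}
The injectivity of the maps $\varphi_w$ was not used. So Theorem \ref{full} also gives dimension $2$ for Besicovitch sets of any Bedford--McMullen carpet with $a$ columns and $b<a$ rows, none of the rows being empty: choose one rectangle in each row.
\end{remark}

\section{Proof of Theorem \ref{small}}\label{examples}

For the rule $\varphi_w(y)=y$, the first coordinate is an additive function of the second, apart from carries. If the parabola $\la y^2/2$ is added to this function, then translating $y$ by $v$ tilts the graph by the angle $\la v$. Copies in many directions can therefore be placed almost on top of each other. We will use the freedom in the rule to add such a parabola, up to an error that takes few values.

First we check that $\kappa>0$. The quantity $\log_a(a-b+1)$ increases with $a$, so it suffices to show that $\log_{b+1}2>\log_b(2-1/b)$. For $b=2$ we have $\log_32>3/5>\log_2(3/2)$. For $b\ge3$,
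$$b^{\log_{b+1}2}=2(1+1/b)^{-\log_{b+1}2}\ge2(1+1/b)^{-1/2}>2-1/b.$$

We treat the two parts of the theorem together. In part (i), let $A=a-b+1$ and $\Lambda=2b-1$. In part (ii), let $A=a-3b+1$, $\Lambda=4b$ and $\rho=(2-s)/(1+s)$. In both cases $\rho\le1$, and the claimed upper bound is
$$d=2-s\rho\big(\log_aA-\log_b(\Lambda/b)\big).$$

\begin{prop}\label{step}
Let $\ep>0$, and suppose that $\varphi_w$ is given for $|w|<n_0$. For every large $n$ there are increasing maps $\varphi_w$, $n_0\le|w|<n$, and a map $\zeta:[0,\pi]\to\rr^2$ with finite range and $|\zeta|\le\ep$, with the following property. However the rule is continued, the set $\bigcup_{\te\in[0,\pi]}(e^{i\te}\Ga+\zeta(\te))$ can be covered by $\de^{-d-\ep}$ discs of radius $\de=a^{-n}$.
\end{prop}

Fix $q_0\ge n_0$ with $3b^{-q_0}\le\ep$, and a large integer $K$. For large $n$ put
$$L=\lfloor\rho(n-q_0)\rfloor,\qquad q=n-L\ge q_0,\qquad \la=b^{-K-1}(b/a)^n,\qquad \yl=\sum_{q<j\le n}y_jb^{-j}.$$
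Note that $\la b^{-n}\le\de$. A digit of the parabola may depend only on earlier letters of the word, so we need to expand a number which is revealed gradually.

\begin{lemma}\label{online}
Let $B\ge2$ be an integer, and let $0=Q_0\le Q_1\le\dots\le Q_N$ satisfy $Q_r-Q_{r-1}\le B^{1-r}$. Then the integers $z_r=\lfloor B^rQ_r\rfloor-B\lfloor B^{r-1}Q_{r-1}\rfloor$ lie in $[0,2B)$, and $0\le Q_N-\sum_{r=1}^N z_rB^{-r}<B^{-N}$.
\end{lemma}

\begin{proof}
We have $0\le z_r<B^r(Q_r-Q_{r-1})+B\le2B$, and the sum telescopes to $B^{-N}\lfloor B^NQ_N\rfloor$.
\end{proof}

\begin{lemma}\label{encode}
There is a set $\mathcal D\subset\rr$ with $|\mathcal D|\le C_K(CK)^{n/K}(a/A)^{sL}$ such that the following holds. Let $Q$ be a nondecreasing $2\la$-Lipschitz function on $[0,b^{-q}]$ with $Q(0)=0$. Then there are digits $c_j\in\{0,\dots,A-1\}$, $q<j\le n$, with $c_j$ depending only on $Q$ and $y_{q+1},\dots,y_{j-1}$, such that
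$$\sum_{q<j\le n}c_ja^{-j}=Q(\yl)-\xi+O(\de)\qquad\text{for some }\xi\in\mathcal D.$$
\end{lemma}

\begin{proof}
Let $B=a^K$, and let $\mathcal C$ be the set of the $A^K$ integers in $[0,B)$ whose digits in base $a$ are all less than $A$. By a standard covering argument (compare \cite{Lo}), there is $D\subset\zz$ with $|D|\le CK(a/A)^K$ such that $\mathcal C+D$ contains all integers in $[0,2B)$. Indeed, if $M$ integers are chosen independently and uniformly from $[-B,2B)$, then a given integer in $[0,2B)$ is missed with probability $(1-A^K/(3B))^M$. This is less than $1/(2B)$ once $M>3BA^{-K}\ln(2B)$.

Let $N=\lceil sL/K\rceil$ and $j_r=n-(N-r)K$ for $0\le r\le N$. For large $n$ we have $j_0\ge q$. Put $Q_0=0$ and
$$Q_r=a^{j_0}\,Q\Big(\sum_{q<j\le j_{r-1}}y_jb^{-j}\Big)\qquad(1\le r\le N).$$
Then $Q_1\le2\la a^{j_0}b^{-q}\le a^{sL-NK}\le1$, and for $r\ge2$,
$$Q_r-Q_{r-1}\le2\la a^{j_0}b^{-j_{r-2}}\le a^{j_0}(b/a)^nb^{-j_{r-1}}\le a^{j_0-j_{r-1}}=B^{1-r}.$$
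Also $a^{-j_0}Q_N=Q(\yl)+O(\de)$. Lemma \ref{online} gives $Q(\yl)=\sum_r z_ra^{-j_r}+O(\de)$, where $z_r\in[0,2B)$ depends only on $Q$ and $y_{q+1},\dots,y_{j_{r-1}}$.

Fix a decomposition $z=z'+z''$ with $z'\in\mathcal C$ and $z''\in D$ for each integer $z\in[0,2B)$. Let the $c_j$, $j_{r-1}<j\le j_r$, be the digits of $z_r'$, and let $c_j=0$ for $j\le j_0$. We may take $\mathcal D=\sum_{r=1}^Na^{-j_r}D$, which has at most $|D|^N$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Put $x_j=y_j$ for $n_0<j\le q$, and let $\xt=\sum_{j\le q}x_ja^{-j}$. In the rest of the proof, unmarked sums run over $q<j\le n$, and $(x,y)$ denotes the point $\gamma(y_1y_2\dots)$. For $v=\sum v_jb^{-j}$ with $v_j\in\{0,\dots,b-1\}$, put
$$\zeta_v=\Big(\sum v_ja^{-j}+\frac\la2v^2,\ v\Big),\qquad\alpha=\la v.$$
Then $|\zeta_v|\le3b^{-q}\le\ep$. We will define $x_j$ for $q<j\le n$ so that
\begin{equation}\label{cover}
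\begin{gathered}
\bigcup_v\,(e^{-i\la v}\Ga+\zeta_v)\ \text{ is covered by }b^q\Lambda^L|\mathcal D|\\
\text{rectangles of size }O(\de)\times O(b^{-n}).
\end{gathered}
\end{equation}

\emph{Part (i).} Let $\yt=\sum_{j\le\min(q,L)}y_jb^{-j}$. Apply Lemma \ref{encode} to
$$Q(\yl)=\la\yt\yl+\frac\la2(\yl)^2,$$
which is $\la$-Lipschitz in $\yl$, and put $x_j=y_j+c_j$. Since $c_j\le a-b$ and $c_j$ depends only on $y_1,\dots,y_{j-1}$, this defines increasing maps $\varphi_w$.

As $L\le(1/s-1)n$, we have $\alpha\le\de b^L\le b^{-n}$, and so $\alpha^2\le\la b^{-n}\le\de$. Thus
$$e^{-i\alpha}(x,y)=\big(x+\alpha y+O(\de),\ y+O(b^{-n})\big).$$
Also $\alpha y=\la v(\yt+\yl)+O(\de)$, because $\alpha b^{-L}\le\de$. Put $\sigma=\yl+v=\sum(y_j+v_j)b^{-j}$. The two coordinates of $e^{-i\alpha}(x,y)+\zeta_v$ are
$$\xt+\sum(y_j+v_j)a^{-j}+\la\yt\sigma+\frac\la2\sigma^2-\xi+O(\de)\quad\text{and}\quad\sum_{j\le q}y_jb^{-j}+\sigma+O(b^{-n}).$$
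The main terms depend only on $y_1,\dots,y_q$, on $\xi\in\mathcal D$, and on the $L$ sums $y_j+v_j$. Each sum takes $2b-1$ values, which proves \eqref{cover}.

\emph{Part (ii).} Now the rotation also changes the second coordinate noticeably, and we compensate by a dilation. Let
$$\yt=\sum_{j\le q}y_jb^{-j},\qquad\beta=1-\la\xt\in[1/2,1],\qquad\tilde y=\yl/\beta .$$
Apply Lemma \ref{online} with $B=b$, $N=L$ and $Q_r=b^q(\beta^{-1}-1)\sum_{q<j<q+r}y_jb^{-j}$. Its hypothesis holds because $\beta^{-1}-1\le2\la\le1/b$. With $\tilde y_j=y_j+z_{j-q}$ we get
$$\tilde y=\sum\tilde y_jb^{-j}+O(b^{-n}),$$
where $0\le z_{j-q}<2b$ and $z_{j-q}$ depends only on $y_1,\dots,y_{j-1}$. Next apply Lemma \ref{encode} to $Q(\yl)=\la\yt\tilde y+\frac\la2\beta\tilde y^2$, which is $2\la$-Lipschitz in $\yl$. Put $x_j=\tilde y_j+c_j$. Then $x_j<a$, and again this defines increasing maps $\varphi_w$.

Since $q\ge\frac{2s-1}{1+s}n$, we have $\alpha a^{-q}\le\la(ab)^{-q}\le b^{-n}$. Also $\alpha\le\la b^{-q}\le a^{-q}$. Hence $\alpha^2\le b^{-n}$ and $\alpha^3\le\alpha^2a^{-q}\le\la b^{-n}\le\de$. As $|x-\xt|\le a^{-q}$, it follows that
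$$e^{-i\alpha}(x,y)=\Big(x+\alpha y-\frac{\alpha^2}2\xt+O(\de),\ y-\alpha\xt+O(b^{-n})\Big).$$
Here $y=\yt+\beta\tilde y+O(b^{-n})$. Put $\sigma=\sum(\tilde y_j+v_j)b^{-j}=\tilde y+v+O(b^{-n})$. The two coordinates of $e^{-i\alpha}(x,y)+\zeta_v$ are
$$\xt+\sum(\tilde y_j+v_j)a^{-j}+\la\yt\sigma+\frac\la2\beta\sigma^2-\xi+O(\de)\quad\text{and}\quad\yt+\beta\sigma+O(b^{-n}).$$
Each sum $\tilde y_j+v_j$ takes at most $4b$ values, so \eqref{cover} follows as before.

\emph{Counting.} Write each $\te\in[0,\pi]$ as $\te=\te'-\la v+O(\de)$, with $\te'\in\la b^{-q}\zz$ and $v$ as above, and put $\zeta(\te)=e^{i\te'}\zeta_v$. Only $O_K(\de^{-1}b^{-L})$ values of $\te'$ occur. The $O(\de)$-neighborhood of each rectangle in \eqref{cover} is covered by $O(\de^{-1}b^{-n})$ discs of radius $\de$. The total number of discs is therefore at most
$$C_K\,\de^{-2}b^{-2L}\Lambda^L(a/A)^{sL}(CK)^{n/K}=C_K\,\de^{-2}\Big(\frac\Lambda{bA^s}\Big)^L(CK)^{n/K}.$$
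Since $L=\rho n+O(1)$, this is $O(\de^{-d}(CK)^{n/K})$, with a constant depending on $K$ and $q_0$. It is at most $\de^{-d-\ep}$ if first $K$ and then $n$ are taken large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Start with $n_0=0$ and apply Proposition \ref{step} repeatedly. In step $k$ use $\ep_k=2^{-k}a^{-n_{k-1}}$, and obtain a level $n_k$ and a map $\zeta^{(k)}$. Choose $n_k\ge2n_{k-1}$ so large that $\zeta^{(1)}+\dots+\zeta^{(k-1)}$ takes at most $n_k$ values. This defines a monotone Cantor graph $\Ga$. Let $E$ be the closure of
$$\bigcup_{\te\in[0,\pi]}\Big(e^{i\te}\Ga+\sum_{k=1}^\infty\zeta^{(k)}(\te)\Big).$$
It is a compact $\Ga$-Besicovitch set. Since $\sum_{r>k}\ep_r\le a^{-n_k}$, it is covered by $n_ka^{(d+\ep_k)n_k}$ closed discs of radius $2a^{-n_k}$ for every $k$. Hence $\dim E\le d$.

It remains to bound the complexity in part (i). We may assume that $\rho\le1/2$, since $p(n)\le b^n$ always. The maps chosen in step $k$ are given by $\varphi_w(y)=y$, except when $n_k/2\le|w|<n_k$. For such $w$, the map $\varphi_w$ depends only on $|w|$ and on the letters of $w$ in a fixed set of at most $2\rho n_k$ positions. Thus the $n$-type of a word of given length depends only on its letters in a fixed set of at most $\sum_{n_k<2n}2\rho n_k\le8\rho n$ positions. This gives $p(n)\le b^{8\rho n}$.
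\end{proof}

\end{document}
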